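# A Stanley–Macdonald Pieri rule for rectangles, with applications to positivity

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Pieri rules of Stanley [17] and Macdonald [12] multiply a Macdonald polynomial by one indexed by a row or a column. Garsia, Haglund, Xin and Zabrocki [5] showed how much can be extracted from these rules by iterating them along standard tableaux. Here we iterate the column rule with a correction that involves only two consecutive strips. This gives a Pieri rule for every rectangle, in which the two factors may have different values of $q$, and from it a formula for every Macdonald Littlewood–Richardson coefficient. We then show that, in an explicit range of the parameters, every term of the rule is nonnegative. As a consequence, an inequality of the type conjectured by Stanley holds in that range for all shapes. Another consequence is that the nearly rectangular Schur functions with at most $N$ rows have nonnegative coefficients in every skew Macdonald polynomial when $t\le q^{N-1}$. This bound is sharp, and it gives a case of the numerical form of Haglund's conjecture. The conjectures of Stanley and Haglund themselves are not settled here.

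## I. Introduction

Our subject is the family of structure constants defined by
$$P_\lambda[X;q,t]\,P_\mu[X;q,t]=\sum_\nu f^\nu_{\lambda\mu}(q,t)\,P_\nu[X;q,t].\tag{I.1}$$
When $\mu$ is a column they are given by the Pieri rule
$$e_m\,P_\lambda=\sum_\kappa\psi'_{\kappa/\lambda}\,P_\kappa ,\tag{I.2}$$
where $\kappa/\lambda$ runs over the vertical strips of size $m$ and $\psi'$ is the explicit product recalled in 1.1.

Stanley [17] conjectured that the Jack limits of the $f^\nu_{\lambda\mu}$, suitably normalized, lie in $\mathbf N[\alpha]$. The corresponding numerical statement is that $f^\nu_{\lambda\mu}(q,t)\ge0$ for $0<q,t<1$ (see [14]). A product formula for the case where the classical coefficient equals one has recently been announced by Mickler and by Safonkin (see [15]). A second conjecture, due to Haglund (see [1]), states that the Schur coefficients of $J_\mu[X;q,q^k]/(1-q)^{|\mu|}$ lie in $\mathbf N[q]$. Special cases are proved in [3] and [20]. We obtain partial results on both problems from one identity.

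To state it we need some notation. Given distinct quantities $y_i$ and disjoint index sets $I,J$, put
$$\zeta(I,J)=\prod_{i\in I}\prod_{j\in J}\frac{ty_i-y_j}{y_i-y_j}.\tag{I.3}$$
For disjoint $A,B$ define
$$H_d(A,B)=\sum_{D\subseteq A,\ |D|=d}\frac{\zeta(A\setminus D,\,D)}{\zeta(B,D)},\qquad
K_u(A,B)=\sum_{d\ge0}(-1)^d\,t^{\binom{d+1}2}\,\frac{1-u}{1-ut^d}\,H_d(A,B).\tag{I.4}$$
A *chain* is a sequence of partitions $\kappa=(\kappa^0\subseteq\kappa^1\subseteq\cdots\subseteq\kappa^r)$ in which every $\kappa^j/\kappa^{j-1}$ is a vertical strip. We let $C_j$ be the set of rows met by the $j$-th strip and set
$$\psi'_\kappa=\prod_{j=1}^r\psi'_{\kappa^j/\kappa^{j-1}}(q,t),\qquad A_j=C_j\setminus C_{j+1},\qquad B_j=C_{j+1}\setminus C_j .$$
Functions of the pair $(A_j,B_j)$ are always evaluated at $y_i=q^{\kappa^j_i}t^{-i}$.

**Theorem I.1**

*Let $q,s,t$ be independent parameters. For all $r,m\ge1$ and every partition $\lambda$,*
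$$P_{(r^m)}[X;s,t]\;P_\lambda[X;q,t]=\sum_\kappa\psi'_\kappa\prod_{j=1}^{r-1}K_{s^j}(A_j,B_j)\;P_{\kappa^r}[X;q,t],\tag{I.5}$$
*where the sum is over the chains of $r$ strips of size $m$ with $\kappa^0=\lambda$.*

For $r=1$ this is I.2. For $s=q$ it computes I.1 with a rectangular $\mu$, and for $s=t$ it multiplies by a rectangular Schur function.

The rectangular case contains the general one. Given $\mu\subseteq(r^m)$, let $\bar\mu_i=r-\mu_{m+1-i}$. A *double chain* is a pair $(\kappa,\eta)$ of chains of $r$ strips, where $\kappa$ goes from $\lambda$ to $\nu$, $\eta$ goes from $\emptyset$ to $\bar\mu$, and the two $j$-th strips have $m$ cells in all. The sets $C_j,A_j,B_j$ are now formed from the rows of both chains. In I.3, two rows of the same chain contribute as before. A pair $(i,j)$ contributes $1$ if $i$ is a row of $\kappa$ and $j$ a row of $\eta$, and contributes $t$ in the opposite case.

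**Theorem I.2**

*For all $\lambda,\nu$ and all $\mu\subseteq(r^m)$,*
$$f^\nu_{\lambda\mu}(q,t)=\prod_{c=(i,j)\in\mu}\frac{(1-q^{a(c)+1}t^{l(c)})(1-q^{r-j}t^{i})}{(1-q^{a(c)}t^{l(c)+1})(1-q^{r-j+1}t^{i-1})}\ \sum_{(\kappa,\eta)}\psi'_\kappa\,\psi'_\eta\prod_{j=1}^{r-1}K_{q^j}(A_j,B_j).\tag{I.6}$$
*Here $a(c)$ and $l(c)$ are the arm and leg of the cell $c$ in row $i$ and column $j$ of $\mu$, and the sum is over double chains.*

Other formulas for $f^\nu_{\lambda\mu}$ are known. Schlosser [16] obtained one by inverting the Pieri rule, and Yip [19] obtained a sum over alcove walks. What distinguishes I.5 and I.6 is that each correction to the Pieri weights depends on two consecutive strips only. Their signs can therefore be studied one factor at a time.

To state the outcome, let
$$\Delta(z;q,s)=\prod_{i\ne j}\frac{(z_i/z_j;q)_\infty}{(sz_i/z_j;q)_\infty}$$
be Macdonald's weight on the torus $|z_1|=\cdots=|z_N|=1$, and let $\int$ denote the Haar integral.

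**Theorem I.3**

*Let $q,s,t\in(0,1)$ and $N\ge2$. Suppose that $t\le q^k\le s^{N-1}$ for some integer $k$. Then for every product $F$ of skew Macdonald polynomials $P_{\nu/\lambda}(z_1,\dots,z_N;q,t)$ and every integer $m$,*
$$\int F(z)\,(z_1\cdots z_N)^{-m}\,\Delta(z;q,s)\ \ge\ 0 .\tag{I.7}$$
*In particular, for all partitions $\lambda,\mu,\nu$,*
$$\int P_\lambda(z;q,t)\,P_\mu(z;q,t)\,\overline{P_\nu(z;q,t)}\;\Delta(z;q,s)\ \ge\ 0.\tag{I.8}$$
*Whenever $s^{N-1}<t<s^{N-2}$, the inequality I.8 fails for some triple.*

The numerical form of Stanley's conjecture is I.8 with $s=t$. For $N\ge3$ that case lies outside our range. On the line $s=q$ we can prove more than I.7.

**Theorem I.4**

*Let $N\ge2$, $0<q<1$ and $0<t\le q^{N-1}$. Let $\rho=(\rho_1,\dots,\rho_N)$ be a partition with $\rho_2=\cdots=\rho_{N-1}$. Then $s_\rho$ has a nonnegative coefficient in every skew Macdonald polynomial $P_{\nu/\lambda}[X;q,t]$. This fails for $q^{N-1}<t<q^{N-2}$.*

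*Consequently, for every $\mu$, every such $\rho$ and every $k\ge N-1$, the coefficient of $s_\rho$ in $J_\mu[X;q,q^k]/(1-q)^{|\mu|}$ is nonnegative at all real $q>0$.*

This concerns the values of Haglund's polynomials. We do not prove that their coefficients are nonnegative.

Several of the ideas used here come from earlier work.

- The operators of Section 2 are words in the affine Hecke algebra, as are the raising operators of Kirillov and Noumi [9] and the operators of Carlsson, Gorsky and Mellit [4].
- Such words do not involve one of the two parameters. Griffin, Mellit, Romero, Weigl and Wen [7] used this to expand chromatic symmetric functions in Macdonald polynomials.
- The form of I.5 was suggested by the matrix model of Killip and Nenciu [8], in which the circular $\beta$-ensemble is built from independent rotations of neighbouring coordinates.
- Proposition 3.1 is a Hecke algebra version of the classical expansion of a positive definite function on a complex sphere in disk polynomials (see [10]).

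The paper has three further sections. The first collects the known facts we need. The second proves Theorems I.1 and I.2. The third expresses the weights $H_d$ through vectors indexed by standard tableaux and derives Theorems I.3 and I.4.

## 1. Preliminaries

We write $(a)_d=(a;t)_d$. Factorials $[p]!$ and binomial coefficients $\binom pd_t$ are the usual $t$-analogues. The facts on Macdonald polynomials used below are in [12, Chapter VI].

If $\kappa/\lambda$ is a vertical strip meeting the set of rows $C$, then
$$\psi'_{\kappa/\lambda}=\prod_{i<j,\ i\notin C,\ j\in C}\frac{(1-w_{ij}/t)(1-w_{ij}t/q)}{(1-w_{ij})(1-w_{ij}/q)},\qquad w_{ij}=q^{\lambda_i-\lambda_j}t^{j-i}.\tag{1.1}$$
Every pair in this product has $\lambda_i>\lambda_j$. Hence $\psi'>0$ for $q,t\in(0,1)$.

Macdonald's tableau formula reads
$$P_{\nu'/\lambda'}(z_1,\dots,z_r;t,q)=\sum_\kappa\psi'_\kappa\,z_1^{|C_1|}\cdots z_r^{|C_r|},\tag{1.2}$$
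where the sum is over chains from $\lambda$ to $\nu$. By I.2 this is the coefficient of $P_\nu[X;q,t]$ in $\prod(1+x_iz_j)\,P_\lambda[X;q,t]$. Expanding by the dual Cauchy identity $\prod(1+x_iz_j)=\sum_\mu P_\mu[X;s,t]P_{\mu'}(z;t,s)$, we get
$$P_\mu[X;s,t]\,P_\lambda[X;q,t]\,\Big|_{P_\nu[X;q,t]}\;=\;P_{\nu'/\lambda'}(z;t,q)\,\Big|_{P_{\mu'}(z;t,s)}\qquad(\mu_1\le r).\tag{1.3}$$

In $N$ variables the $P_\mu(z;q,t)$ are orthogonal for $\Delta=\Delta(z;q,t)$, and
$$\frac{\int|P_\mu|^2\Delta}{\int\Delta}=\prod_{c=(i,j)\in\mu}\frac{1-q^{a(c)+1}t^{l(c)}}{1-q^{a(c)}t^{l(c)+1}}\cdot\frac{1-q^{j-1}t^{N-i+1}}{1-q^{j}t^{N-i}}.\tag{1.4}$$
For $m\ge\mu_1$ we also have
$$(z_1\cdots z_N)^m\,P_\mu(z^{-1})=P_{(m-\mu_N,\dots,m-\mu_1)}(z).\tag{1.5}$$

Next fix a number $M$ of variables. Put $y(\lambda)=(q^{\lambda_i}t^{M-i})_{i=1}^M$ and $\widehat P_\lambda=P_\lambda/P_\lambda(y(\emptyset))$. Since I.3 depends only on ratios, $y(\lambda)$ may replace the point used in the introduction. The Macdonald–Koornwinder symmetry is
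$$\widehat P_\lambda(y(\mu))=\widehat P_\mu(y(\lambda)).\tag{1.6}$$
In this normalization the Pieri rule becomes
$$e_m\widehat P_\lambda=\sum_\kappa t^{\binom m2}\,\zeta(C,\overline C)\big|_{y(\lambda)}\,\widehat P_\kappa ,\tag{1.7}$$
where $C$ is the set of rows of $\kappa/\lambda$ and $\overline C$ is its complement in $[1,M]$.

The extended affine Hecke algebra $\mathcal H$ of $GL_M$ is an algebra over $\mathbf Q(t)$, with generators $T_1,\dots,T_{M-1},\pi^{\pm1}$ and relations that do not involve $q$. For every $q$ it acts on Laurent polynomials in $y_1,\dots,y_M$ by
$$T_i=t+\frac{ty_i-y_{i+1}}{y_i-y_{i+1}}(s_i-1),\qquad(\pi f)(y)=f(qy_M,y_1,\dots,y_{M-1}).$$
The element $\mathbf e=\frac1{[M]!}\sum_wT_w$ acts as a projection onto the symmetric Laurent polynomials.

The next statement combines the Satake isomorphism with Cherednik's description of the Macdonald operators (see [9], [13]).

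**Proposition 1.1**

*For each $h\in\mathcal H$ there is a symmetric Laurent polynomial $g_h$ with coefficients in $\mathbf Q(t)$, hence independent of $q$, such that for all $\mu$*
$$\mathbf e\,h\,\mathbf e\;P_\mu(y;q,t)=g_h(y(\mu))\,P_\mu(y;q,t).$$

We also use the identities [11], [13]
$$\sum_{w\in S_p}T_w=\sum_{w\in S_p}w\circ\prod_{i<j}\zeta(j,i),\qquad\sum_{w\in S_p}w\Big(\prod_{i<j}\zeta(j,i)\Big)=[p]!.\tag{1.8}$$
Let $I$ be an interval cut into an initial part $I'$ and a final part $I''$. Set
$$\Sigma_{I',I''}=\frac1{[\,|I'|\,]!\,[\,|I''|\,]!}\sum_{w\in S_I}T_w .$$
If $f$ is symmetric in the variables of $I'$ and in those of $I''$, then 1.8 gives
$$\Sigma_{I',I''}f=\sum_{G\subseteq I,\ |G|=|I''|}\zeta(G,I\setminus G)\;w_Gf,\tag{1.9}$$
where $w_G$ is any permutation of $I$ carrying $I''$ to $G$.

## 2. Proof of the Pieri rule for rectangles

Let $\mathcal P_m$ be the space of Laurent polynomials that are symmetric in $y_1,\dots,y_m$ and in $y_{m+1},\dots,y_M$. For $f\in\mathcal P_m$ and $|C|=m$, write $f_C=f(y_C,y_{\overline C})$. Let $\tau_C$ be the substitution $y_i\to qy_i$ for $i\in C$. For $0\le d\le m$ and $m+n\le M$ define
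$$\Theta^{m,n}_d=t^{\binom n2}\;\Sigma_{[1,d],\,[d+1,m]}\;\Sigma_{[d+1,M-n],\,[M-n+1,M]}\;\pi^n\ \in\ \mathcal H .$$

**Lemma 2.1**

*The operator $\Theta^{m,n}_d$ maps $\mathcal P_n$ to $\mathcal P_m$, and*
$$(\Theta_d^{m,n}f)_C=t^{\binom n2}\sum_{|C'|=n}\ \sum_{D\subseteq C\setminus C',\ |D|=d}\zeta(C\setminus D,D)\;\zeta(C',\overline{C'\cup D})\;\tau_{C'}f_{C'} .\tag{2.1}$$

**Proof**

We have $\pi^nf=\tau_Gf_G$ with $G=[M-n+1,M]$. By 1.9, the right-hand $\Sigma$ turns this into
$$\sum_{C'\cap[1,d]=\emptyset}\zeta\big(C',\overline{C'\cup[1,d]}\big)\,\tau_{C'}f_{C'}.$$
This belongs to $\mathcal P_d$, so 1.9 applies to the left-hand $\Sigma$ as well. It replaces $[1,d]$ by an arbitrary $d$-subset $D$ of $[1,m]$, with coefficient $\zeta([1,m]\setminus D,D)$. The result lies in $\mathcal P_m$ and is 2.1 for $C=[1,m]$. Permuting the variables gives the general case. ∎

**Proposition 2.1**

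*Fix $m_1,\dots,m_r$ and $0\le d_j\le m_j$, and let $M\ge m_1+\cdots+m_r$. There is a symmetric Laurent polynomial $g$ in $M$ variables, with coefficients in $\mathbf Q(t)$, such that for all $\lambda$ with at most $M$ parts*
$$g\cdot P_\lambda[X;q,t]=\sum_\kappa\psi'_\kappa\prod_{j=1}^{r-1}H_{d_j}(A_j,B_j)\;P_{\kappa^r}[X;q,t].\tag{2.2}$$
*The sum is over the chains within $M$ rows that start at $\lambda$ and have $|C_j|=m_j$.*

**Proof**

Let
$$h=\Theta_0^{0,m_1}\,\Theta_{d_1}^{m_1,m_2}\cdots\Theta_{d_{r-1}}^{m_{r-1},m_r}.$$
By Lemma 2.1, $h$ preserves the symmetric polynomials, so it acts on them as $\mathbf eh\mathbf e$. Take $g=g_h$.

Expand $h\widehat P_\mu$ by 2.1 and evaluate at $y(\lambda)$. We get a sum over sequences $C_1,\dots,C_r$. Let $\kappa^j$ be obtained from $\kappa^{j-1}$ by adding $1$ to the entries indexed by $C_j$. The first operator contributes the coefficient in 1.7, which vanishes unless $\kappa^1$ is a partition. For $j\ge1$, the next operator contributes
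$$t^{\binom{m_{j+1}}2}\sum_{D\subseteq C_j\setminus C_{j+1},\ |D|=d_j}\zeta(C_j\setminus D,D)\;\zeta(C_{j+1},\overline{C_{j+1}\cup D})\ \Big|_{y(\kappa^j)} .\tag{2.3}$$
No denominator vanishes, because $q$ and $t$ are independent.

We claim that only chains contribute. Suppose that $\kappa^{j-1}$ and $\kappa^j$ are partitions and $\kappa^{j+1}$ is not. Then some $i$ satisfies
$$\kappa^j_i=\kappa^j_{i+1},\qquad i\notin C_{j+1},\qquad i+1\in C_{j+1}.$$
For this $i$ we have $\zeta(i+1,i)=0$. There are two cases.

- If $i\notin D$, this factor occurs in the second $\zeta$ of 2.3.
- If $i\in D$, then $i\in C_j$. Since $\kappa^{j-1}$ is a partition, also $i+1\in C_j$. As $i+1\notin D$, the factor occurs in the first $\zeta$.

So 2.3 vanishes, which proves the claim.

For a chain, $\zeta(C_{j+1},\overline{C_{j+1}})$ is nonzero, and 2.3 equals
$$t^{\binom{m_{j+1}}2}\,\zeta(C_{j+1},\overline{C_{j+1}})\sum_D\frac{\zeta(C_j\setminus D,D)}{\zeta(C_{j+1},D)}.$$
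The rows in $C_j\cap C_{j+1}$ cancel from the fraction, so the last sum is $H_{d_j}(A_j,B_j)$. The factor in front of it is the Pieri coefficient in 1.7.

We have thus written $g(y(\mu))\widehat P_\mu(y(\lambda))$ as a combination of the values $\widehat P_\mu(y(\kappa^r))$, with coefficients independent of $\mu$. By 1.6, $g\widehat P_\lambda$ agrees with the same combination of the $\widehat P_{\kappa^r}$ at every point $y(\mu)$. These points are Zariski dense, so the two Laurent polynomials are equal. Returning from $\widehat P$ to $P$ gives 2.2. ∎

Since $g$ does not depend on $q$, we may identify it by putting $\lambda=\emptyset$ in 2.2 and giving $q$ any convenient value. For this we need the weights that arise when a strip is added to a rectangle. Define
$$h_d(\ell,\ell';v)=\binom\ell d_t\;t^{-\ell'd}\;\frac{(vt^{\ell'})_d}{(v)_d}.\tag{2.4}$$

**Lemma 2.2**

*Suppose that $\kappa^{j-1}=((j-1)^m)$ and $\kappa^j=(j^m)$. Let $\ell=|A_j|$ and $\ell'=|B_j|$. Then*
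$$H_d(A_j,B_j)=h_d(\ell,\ell';q^j).\tag{2.5}$$
*Moreover,*
$$\sum_{d}(-1)^dt^{\binom{d+1}2}\frac{1-u}{1-ut^d}\,h_d(\ell,\ell;v)=\prod_{i=0}^{\ell-1}\frac{(1-t^{i+1})(u-vt^i)}{(1-ut^{i+1})(1-vt^i)}.\tag{2.6}$$

**Proof**

Here $A_j=[m-\ell+1,m]$ and $B_j=[m+1,m+\ell']$. Since $\zeta(i+1,i)=0$ for $i<m$, the only subset that contributes to $H_d$ is $D=[m-d+1,m]$. For this subset $\zeta(A_j\setminus D,D)=\binom\ell d_t$. For $a=m-i$ the product over $B_j$ telescopes:
$$\frac1{\zeta(B_j,a)}=\frac{t^{-m-\ell'}-y_a}{t^{-m}-y_a}=t^{-\ell'}\,\frac{1-q^jt^{\ell'+i}}{1-q^jt^i}.$$
Multiplying over $0\le i<d$ gives 2.5.

The left side of 2.6 is the terminating balanced series
$$\sum_d\frac{(t^{-\ell})_d\,(vt^\ell)_d\,(u)_d}{(t)_d\,(v)_d\,(ut)_d}\,t^d .$$
By the $q$-Saalschütz formula [6, (1.7.2)], it equals
$$\frac{(t^{-\ell})_\ell\,(v/u)_\ell}{(v)_\ell\,(t^{-\ell}/u)_\ell},$$
which is the right side of 2.6. ∎

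**Proof of Theorem I.1**

Take $M$ large and all $m_j=m$. Each $K_{s^j}$ is a linear combination of the $H_d$ with coefficients in $\mathbf Q(s,t)$. By Proposition 2.1, the right side of I.5 is therefore $g\cdot P_\lambda$, where $g$ has coefficients in $\mathbf Q(s,t)$ and does not depend on $\lambda$.

To find $g$, put $\lambda=\emptyset$ and $q=s$. Every chain then has $\kappa^1=(1^m)$. Suppose that a chain consists of rectangles up to $\kappa^j=(j^m)$, and that $\kappa^{j+1}\ne((j+1)^m)$. Then $|A_j|=|B_j|\ge1$. By Lemma 2.2 with $u=v=s^j$, we get $K_{s^j}(A_j,B_j)=0$.

Only the chain of rectangles survives, and by 1.1 its weight is $1$. Hence $g=P_{(r^m)}[X;s,t]$. Since $M$ may be arbitrarily large, I.5 follows. ∎

To reach arbitrary shapes, we place two skew diagrams far apart. Given $\nu/\lambda$ and $\beta/\gamma$, let $n\ge l(\nu)$ and, for large $L$, set
$$\lambda(L)=(L+\lambda_1,\dots,L+\lambda_n,\gamma_1,\gamma_2,\dots),\qquad\nu(L)=(L+\nu_1,\dots,L+\nu_n,\beta_1,\beta_2,\dots).$$

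**Lemma 2.3**

*For $q,t\in(0,1)$,*
$$\lim_{L\to\infty}P_{\nu(L)'/\lambda(L)'}(z;t,q)=P_{\nu'/\lambda'}(z;t,q)\,P_{\beta'/\gamma'}(z;t,q).\tag{2.7}$$

**Proof**

For large $L$, a chain from $\lambda(L)$ to $\nu(L)$ is the same as a pair of chains, one from $\lambda$ to $\nu$ and one from $\gamma$ to $\beta$. For $i\le n<j$ we have $w_{ij}\to0$, so the corresponding factor of 1.1 tends to $1$. Now apply 1.2. ∎

**Proof of Theorem I.2**

Both sides of I.6 are rational functions, so we may take $q,t\in(0,1)$. Choose $\beta/\gamma=\bar\mu/\emptyset$. Apply I.5 to $\lambda(L)$ with $s=q$, and take the coefficient of $P_{\nu(L)}$.

For $i\le n<j$ we have $y_i/y_j\to0$, so $\zeta(i,j)\to1$ and $\zeta(j,i)\to t$. Thus this coefficient tends to the sum over double chains in I.6.

On the other hand, by 1.3 and 2.7, it tends to the coefficient of $P_{(m^r)}(z_1,\dots,z_r;t,q)$ in
$$P_{\nu'/\lambda'}\,P_{\bar\mu'}=\sum_\sigma f^\nu_{\lambda\sigma}(q,t)\,P_{\sigma'}(z;t,q)\,P_{\bar\mu'}(z;t,q).$$
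By 1.5 and orthogonality, that coefficient equals
$$f^\nu_{\lambda\mu}(q,t)\;\frac{\int|P_{\mu'}(z;t,q)|^2\,\Delta(z;t,q)}{\int\Delta(z;t,q)} .$$
By 1.4, the last quotient is the reciprocal of the product over $\mu$ in I.6. ∎

## 3. Standard tableaux and positivity

In this section $t\in(0,1)$ is real, and $\mathsf H_n$ is the real Hecke algebra of $S_n$, with $(T_i-t)(T_i+1)=0$.

A *weighted shape* $\Gamma$ is a disjoint union of Young diagrams with a weight $z_x>0$ on each cell $x$, subject to two conditions.

- Within one diagram, a step along a row multiplies the weight by $t$, and a step to the next row divides it by $t$.
- For cells in different diagrams, the ratio of the weights lies outside $[t,1/t]$.

Put
$$\xi(x,x')=\frac{tz_x-z_{x'}}{z_x-z_{x'}},$$
and extend $\xi$ to pairs of sets by multiplication, as in I.3.

Suppose $\Gamma$ has $n$ cells. Let $V_\Gamma$ be the Euclidean space with an orthonormal basis $v_S$ indexed by the standard tableaux of $\Gamma$. If $i$ and $i+1$ occupy the cells $x$ and $x'$ of $S$, set
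$$T_iv_S=\big(t-\xi(x,x')\big)\,v_S+\sqrt{\xi(x,x')\,\xi(x',x)}\;v_{s_iS}.\tag{3.1}$$
When $s_iS$ is standard, both factors under the root are positive. Otherwise the last term is absent.

This is the orthogonal version of the seminormal form [2], [18]. It defines a representation of $\mathsf H_n$ in which the $T_i$ are symmetric. Single diagrams $\rho$ give all the irreducible modules $V_\rho$, and these are absolutely irreducible. The isotypic components of $V_\rho$ under $\mathsf H_p$ are specified by the shape filled by $1,\dots,p$.

Call a vector *alternating on* an interval $I$ of labels if $T_i$ acts on it by $-1$ whenever $i,i+1\in I$.

**Lemma 3.1**

*Fix the positions of the labels outside an interval $I$ of size $p$. Let $G$ be the set of remaining cells, and let $W$ be the span of the corresponding $v_S$.*

*a) If two cells of $G$ lie in one row, then $W$ contains no nonzero vector alternating on $I$.*

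*b) Otherwise the alternating vectors form a line. Let $\omega$ be a unit vector on it, and let $D\subseteq G$ have $d$ cells. The part of $\omega$ in which the first $d$ labels of $I$ fill $D$ has squared norm*
$$\binom pd_t^{-1}\,\xi(D,G\setminus D).$$

**Proof**

We have $\xi(x,x')+\xi(x',x)=1+t$. So by 3.1, the vector $\sum c_Sv_S$ is alternating exactly when two conditions hold for all $i,i+1\in I$. First, $c_S=0$ if $i$ and $i+1$ share a row. Second,
$$\sqrt{\xi(x',x)}\;c_S=-\sqrt{\xi(x,x')}\;c_{s_iS}\qquad\text{if }s_iS\text{ is standard.}$$
Any two fillings of $G$ are connected by such exchanges, so one coefficient determines all the others.

In case a), some filling puts consecutive labels in two adjacent cells of a row. Hence all coefficients vanish.

In case b), let $x_1,\dots,x_p$ be the cells of $G$ in the order of their labels. The conditions are solved by
$$c_S=\operatorname{sgn}(S)\Big(\frac1{[p]!}\prod_{i<j}\xi(x_i,x_j)\Big)^{1/2}.$$
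The product is positive for the standard orders of $G$ and zero for all other orders. By the second identity in 1.8, $\sum c_S^2=1$. The same identity, applied to $D$ and to $G\setminus D$, gives the last assertion. ∎

Now suppose that $\Gamma$ is built by successively adding vertical strips $G_1,\dots,G_{k+1}$. Cut $[1,n]$ into consecutive intervals $I_c$ with $|I_c|=|G_c|$. Consider the span of the tableaux in which each $I_c$ fills $G_c$. By Lemma 3.1 it contains a unit vector that is alternating on every $I_c$, and this vector is unique up to sign. We call it the *vector of the strips*.

**Lemma 3.2**

*Let $v$ be the vector of the strips, and put $a=|G_k|$, $b=|G_{k+1}|$. For $0\le d\le a$, let $\varepsilon_d\in\mathsf H_n$ be the idempotent that projects orthogonally onto the vectors alternating on the last $d+b$ labels. Then*
$$\binom ad_t\binom{b+d}d_t\,\langle v,\varepsilon_dv\rangle=\sum_D\xi(G_k\setminus D,D)\;\xi(D,G_{k+1}),\tag{3.2}$$
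*where $D$ runs over the $d$-subsets of $G_k$ that share no row with $G_{k+1}$.*

**Proof**

Write $v=\sum_Dv_D$, where $v_D$ is the part in which the last $d$ labels of $I_k$ fill $D$. By Lemma 3.1,
$$\|v_D\|^2=\binom ad_t^{-1}\xi(G_k\setminus D,D).$$
The operator $\varepsilon_d$ does not change the set of cells filled by the last $d+b$ labels. Hence
$$\langle v,\varepsilon_dv\rangle=\sum_D\langle v_D,\varepsilon_dv_D\rangle .$$
If $D$ shares a row with $G_{k+1}$, then $\varepsilon_dv_D=0$ by Lemma 3.1 a).

Otherwise, suppose $v_D\ne0$, and let $\omega$ be the alternating unit vector on $D\cup G_{k+1}$. Let $\omega_D$ be the part of $\omega$ in which $D$ is filled first. Once the earlier labels are fixed, both $v_D$ and $\omega_D$ are alternating on the labels of $D$ and on those of $G_{k+1}$. They are therefore proportional, and
$$\langle v_D,\varepsilon_dv_D\rangle=\|v_D\|^2\,\|\omega_D\|^2=\|v_D\|^2\binom{b+d}d_t^{-1}\xi(D,G_{k+1}).$$
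Summing over $D$ gives 3.2. ∎

The next result is the source of all our inequalities. It says that the weights attached to any two consecutive strips are averages of the rectangular weights 2.4.

**Proposition 3.1**

*Let $k\ge1$ be an integer and let $0<q\le t^k$. Let $(A,B)=(A_j,B_j)$ come from any chain, and put $a=|A|$, $b=|B|$. There are numbers $p_\ell\ge0$ with sum $1$ such that, for all $d$,*
$$H_d(A,B)=\sum_{\ell=\max(0,\,a-b)}^{a}p_\ell\;h_d(\ell,\ \ell+b-a;\ t^k).\tag{3.3}$$

**Proof**

The case $a=0$ is trivial, and both sides of 3.3 vanish for $d>a$. By continuity we may assume $q<t^k$.

*The shape.* In each block of equal parts of $\kappa^j$, the rows of $C_{j+1}$ form an initial segment and the rows of $C_j$ form a final segment. Hence $B$ meets the block in an initial segment, and $A$ meets it in a final segment.

For each block we form two diagrams, omitting any that is empty.

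- The first is a rectangle with one row for each $i\in A$ in the block. That row has $k$ cells, of weights $t^{1-k}y_i,\dots,t^{-1}y_i,y_i$.
- The second is a column with one cell, of weight $ty_i$, for each $i\in B$ in the block.

Let $\Gamma$ be the union of all these diagrams.

We check that $\Gamma$ is a weighted shape. Let $i<i'$ be rows of different diagrams. If they lie in the same block, then $i\in B$ and $i'\in A$. In that case a weight of row $i$ divided by a weight of row $i'$ is at most $ty_i/y_{i'}\le t^2$. If they lie in different blocks, then $y_i/y_{i'}\le qt$, and the quotient is at most
$$\frac{t^{1-k}y_i}{t\,y_{i'}}\le q\,t^{1-k}<t .$$

For $c\le k$, let $G_c$ be the union of the $c$-th columns of the rectangles. Let $G_{k+1}$ consist of the cells coming from $B$. Let $v\in V_\Gamma$ be the vector of these strips.

If $x\in G_k$ lies in row $i$ and $x'\in G_{k+1}$ lies in row $i'$, then $z_x=y_i$ and $z_{x'}=ty_{i'}$. Therefore $\xi(x,x')=t/\zeta(i',i)$, and 3.2 becomes
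$$\binom ad_t\binom{b+d}d_t\,\langle v,\varepsilon_dv\rangle=t^{bd}\,H_d(A,B).\tag{3.4}$$

*The type of $v$.* We claim that $v$ lies in the isotypic component of type $(k^a)$ for $\mathsf H_{ka}$.

The tableaux in which $1,\dots,ka$ fill the rectangles span an $\mathsf H_{ka}$-module containing $v$. The rectangles have $a$ rows in all. By Lemma 3.1 a), no nonzero vector of this module is alternating on $a+1$ consecutive labels from $[1,ka]$. Hence each of its constituents $V_\sigma$ has at most $a$ rows.

The component of $v$ in such a constituent is alternating on $I_1,\dots,I_k$. If it is nonzero, Lemma 3.1 a) shows that $\sigma$ is a union of $k$ vertical strips, so $\sigma_1\le k$. Since $|\sigma|=ka$, we must have $\sigma=(k^a)$.

*The decomposition.* Split $V_\Gamma$ into an orthogonal sum of irreducible $\mathsf H_n$-modules, where $n=ka+b$. Each summand is isometric to some $V_\rho$, because an invariant scalar product on $V_\rho$ is unique up to a constant.

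A nonzero component $v'$ of $v$ in such a summand is again of type $(k^a)$ and alternating on every $I_c$. By Lemma 3.1, $v'$ involves only tableaux in which $I_c$ fills the $c$-th column of $(k^a)$ for $c\le k$, and $\rho/(k^a)$ is a vertical strip of size $b$. Thus $v'$ is a multiple of the vector of the strips of the chain
$$\emptyset\subset(1^a)\subset\cdots\subset(k^a)\subseteq\rho .$$

Let $\ell$ be the number of rows of $(k^a)$ missed by the last strip. That strip then has $\ell+b-a$ cells in new rows. Give the cell in row $i$ and column $c$ of $\rho$ the weight $t^{c-i}$. On the last two strips these weights are the numbers $y_i$ and $ty_i$ attached to this chain at $q=t$.

Hence 3.2 can be rewritten as in 3.4. The rows common to the last two strips cancel, as in the proof of Proposition 2.1. By 2.5 we obtain
$$\binom ad_t\binom{b+d}d_t\,\langle v',\varepsilon_dv'\rangle=\|v'\|^2\,t^{bd}\,h_d(\ell,\ \ell+b-a;\ t^k).$$
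Add these identities over all the summands and compare with 3.4. This gives 3.3, where $p_\ell$ is the sum of $\|v'\|^2$ over the summands with the given value of $\ell$. ∎

**Theorem 3.1**

*Let $r\ge2$, $0<s<1$ and $0<q\le t^k\le s^{r-1}$ for some integer $k$. Then every term in the Pieri rule I.5 has a nonnegative coefficient.*

**Proof**

The hypothesis forces $k\ge1$. In I.5 we have $|A_j|=|B_j|$. By Proposition 3.1 and 2.6,
$$K_u(A_j,B_j)=\sum_\ell p_\ell\prod_{i=0}^{\ell-1}\frac{(1-t^{i+1})(u-t^{k+i})}{(1-ut^{i+1})(1-t^{k+i})}.\tag{3.5}$$
This is nonnegative for $t^k\le u<1$, and so for $u=s,s^2,\dots,s^{r-1}$. The factors $\psi'$ are positive. ∎

**Proof of Theorem I.3**

By homogeneity the integral in I.7 vanishes unless $F$ has degree $mN$, and the case $m=0$ is then clear. For $m\ge1$, orthogonality shows that the integral is a positive multiple of the coefficient of $P_{(m^N)}(z;q,s)$ in $F$.

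Suppose first that $F$ is a single skew polynomial. Apply 1.3 and Theorem 3.1 with $r=N$ and with $q$ and $t$ interchanged. They show that this coefficient is nonnegative. By repeated use of Lemma 2.3, a product of skew polynomials is a limit of single skew polynomials of the same degree. This proves I.7, and I.8 follows from 1.5.

For the last assertion take $\lambda=(N)$, $\mu=\emptyset$ and $\nu=(1^N)$. Up to a positive factor, $P_{(N)}[Z;q,t]$ equals
$$h_N\Big[Z\,\frac{1-t}{1-q}\Big]=\sum_{\sigma\vdash N}Q_\sigma[Z;q,s]\;P_\sigma\Big[\frac{1-t}{1-s};q,s\Big].$$
So the integral in I.8 has the sign of
$$e_N\Big[\frac{1-t}{1-s}\Big]=\prod_{i=0}^{N-1}\frac{s^i-t}{1-s^{i+1}},\tag{3.6}$$
which is negative for $s^{N-1}<t<s^{N-2}$. ∎

**Proof of Theorem I.4**

Interchange $q$ and $t$. By 1.3 with $s=t$, it is enough to show that $s_{\rho'}\,P_\lambda[X;q,t]$ has nonnegative coefficients in the basis $P_\nu[X;q,t]$ whenever $q\le t^{N-1}$.

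Write $\rho=(m+p,\ m^{N-2},\ m-p')$ with $p,p'\ge0$, and put $e=p-p'$. If $m=0$, then $s_{\rho'}=e_p$ and I.2 applies. So assume $m\ge1$.

Let $d$ and $\ell$ range over $[\max(0,-e),m]$. The matrix with entries $h_d(\ell,\ell+e;t^{N-1})$ is triangular, and its diagonal entries do not vanish for $0<t<1$. Hence there are $c_d\in\mathbf Q(t)$, regular on $(0,1)$, such that
$$\sum_dc_d\,h_d(\ell,\ell+e;t^{N-1})=\chi(\ell=p').\tag{3.7}$$
By Proposition 2.1 there is a $g$, independent of $q$ and $\lambda$, with
$$g\cdot P_\lambda=\sum_\kappa\psi'_\kappa\ \prod_{j=1}^{N-2}K_{t^j}(A_j,B_j)\ \Big(\sum_dc_d\,H_d(A_{N-1},B_{N-1})\Big)\,P_{\kappa^N},\tag{3.8}$$
where the strips have sizes $m,\dots,m,m+e$.

Put $\lambda=\emptyset$ and $q=t$. As in the proof of Theorem I.1, the factors $K$ force $\kappa^j=(j^m)$ for $j\le N-1$. Then 2.5 and 3.7 force $\kappa^N=\rho'$. The surviving chain has weight $1$, so $g=s_{\rho'}$.

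Now let $q\le t^{N-1}$ and apply Proposition 3.1 with $k=N-1$. The factors $K_{t^j}$ in 3.8 are nonnegative by 3.5. By 3.3 and 3.7, the factor in parentheses is the number $p_\ell$ with $\ell=p'$, or zero if that index does not occur. Thus every term of 3.8 is nonnegative.

Returning to the original names of the parameters, the failure for $q^{N-1}<t<q^{N-2}$ is 3.6 with $s=q$.

Finally, for $q>0$ the quotient of $J_\mu[X;q,q^k]/(1-q)^{|\mu|}$ by $P_\mu[X;q,q^k]$ is a product of positive $q$-integers. This gives the statement on Haglund's polynomials for $0<q<1$. The identity $P_\mu[X;1/q,1/t]=P_\mu[X;q,t]$ extends it to $q>1$, and continuity extends it to $q=1$. ∎

**Remark 3.1**

Stanley's conjecture concerns I.5 at $s=q$. There the $j$-th factor is $K_{q^j}$, whereas 3.5 gives positivity only for $u\ge t^k\ge q$. For $j\ge2$ single factors can be negative: if $\kappa^j$ ends with a part equal to $1$ in row $i$, and $A_j=\{i\}$, $B_j=\{i+1\}$, then
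$$K_{q^j}(A_j,B_j)=\frac{(1-t)(q^j-q)}{(1-q^jt)(1-q)}<0 .$$
A proof of the full conjecture from I.6 would therefore have to control cancellations between different chains.
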